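# Rigidity of polyhedral surfaces from side–angle–side coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that polyhedral metrics on a triangulated surface are determined by the edge invariants $\phi_\lambda$ or $\psi_\lambda$, and that circle packing metrics are determined by the curvatures $k_\lambda$. We give a short, self-contained proof for all real $\lambda$. The main step is an inequality between two triangles, obtained by joining them along a straight line in side–angle–side coordinates. It needs no energy functional and no extension to degenerate triangles.

## 1. The theorem and its earlier proofs

Let $(S,T)$ be a closed connected surface obtained by gluing finitely many triangles along their sides in pairs. Let $V$ and $E$ be its sets of vertices and edges. The triangulation need not be simplicial, and incidences are counted with multiplicity.

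A Euclidean, spherical or hyperbolic *polyhedral metric* is a function $l:E\to\mathbb R_{>0}$ that makes each face a nondegenerate triangle in that geometry. Spherical triangles have sides and angles in $(0,\pi)$. A *circle packing metric* has the form $l(vv')=r(v)+r(v')$ for some $r:V\to\mathbb R_{>0}$.

Fix $\lambda\in\mathbb R$. Suppose the two triangles at an edge $e$ have angles $\alpha,\beta,\gamma$ and $\alpha',\beta',\gamma'$, with $\alpha,\alpha'$ facing $e$. Following [L1], put
$$
\phi_\lambda(e)=\int_{\pi/2}^{\alpha}\sin^\lambda s\,ds+\int_{\pi/2}^{\alpha'}\sin^\lambda s\,ds,
$$
$$
\psi_\lambda(e)=\int_0^{(\beta+\gamma-\alpha)/2}\cos^\lambda s\,ds+\int_0^{(\beta'+\gamma'-\alpha')/2}\cos^\lambda s\,ds .
$$
For a vertex $v$, summing over the angles $\theta$ at $v$, put
$$
k_\lambda(v)=\sum_{\theta}\int_{\pi/2}^{\theta}\tan^\lambda(s/2)\,ds .
$$

**Theorem A (Luo).** *For every $\lambda\in\mathbb R$:*

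*(a) a Euclidean circle packing metric is determined up to scaling by $k_\lambda$;*

*(b) a hyperbolic circle packing metric is determined by $k_\lambda$;*

*(c) a Euclidean polyhedral metric is determined up to scaling by $\phi_\lambda$;*

*(d) a spherical polyhedral metric is determined by $\phi_\lambda$;*

*(e) a hyperbolic polyhedral metric is determined by $\psi_\lambda$.*

*In each case the map from metrics (modulo scaling in (a) and (c)) to $\mathbb R^V$ or $\mathbb R^E$ is a smooth embedding.*

This contains the main rigidity theorem of [L1], stated there as Theorems 1.2 and 6.2. That paper proves (c) for $\lambda\le-1$, and (d), (e) for $\lambda\notin(-1,0)$. Luo removed these restrictions in [L3]. For $\lambda=0$, parts (a) and (b) are due to Andreev and Thurston (see [T]), part (c) to Rivin [R], part (d) to Luo [L0], and part (e) to Leibon [Le].

### Earlier proofs

The proofs in [L1, L3] follow Colin de Verdière's variational method [CV]. One shows that a certain 1-form on the space of triangles is closed and that its primitive is locally convex. The sum of these primitives over the faces has the invariant as its gradient. The difficulty in (c)–(e) is that the domain need not be convex in the required coordinates. It has been handled in two ways.

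* In [L1], the domain is shown to be convex for certain $\lambda$, in either length or angle coordinates, by computing the Hessians of its boundary surfaces. Angle coordinates also require angle structures and Lagrange multipliers.
* In [L3], following an idea of Bobenko, Pinkall and Springborn [BPS], the angles are extended by constants beyond the degenerate triangles. One then proves that the extended, merely continuous, form is closed and has a convex $C^1$ primitive. For $\lambda\le-1$ the coefficients of the form diverge at degenerate triangles, and that range is covered by the first method.

These two arguments together are the simplest earlier proof that I know. The extension method is also the one used in the later treatment of bordered surfaces by Ba, Li and Xu [BLX].

### What is new

The new part is the passage from infinitesimal to global rigidity, in Lemma 2 and Proposition 3. Two sides and the included angle range over a box, and a box remains convex when each coordinate is reparametrized. Integrating along a segment in this box gives an inequality for any two triangles. Summing it over the faces proves (c)–(e).

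This one argument covers all three geometries and all $\lambda$. It replaces the closed forms, the boundary Hessians, the angle structures and the extension theorem. The only outside facts used are classical trigonometry, the area formula for a hyperbolic triangle, and the inverse function theorem.

Sections 2 and 3 prove (c)–(e). Section 4 proves (a) and (b) by the classical maximum principle, and Section 5 proves the embedding assertion. Section 6, which is not needed for Theorem A, gives a short proof of the companion theorem on Teichmüller space [L1, Theorem 1.3]. Luo's classification of closed 1-forms [L1, Theorem 1.5] is neither used nor reproved.

## 2. One triangle

Consider a triangle with sides $l_1,l_2,l_3$ and opposite angles $a_1,a_2,a_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Put
$$
\delta=\tfrac12(\pi-a_1-a_2-a_3),\qquad b_i=a_i+\delta=\tfrac12(\pi+a_i-a_j-a_k).
$$
Then
$$
a_i+b_j+b_k=\pi,\qquad b_1+b_2+b_3=\pi+\delta. \tag{1}
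$$
We have $\delta>0$ in the hyperbolic plane and $\delta<0$ on the sphere. In every geometry $b_i>0$; on the sphere this is the triangle inequality for the polar triangle. Hence $b_i\in(0,\pi)$ by (1).

Define $t_i$, a function $\sigma$ and an interval $J$ as follows.

| geometry | $t_i$ | $\sigma(l)$ | $J$ |
|---|---|---|---|
| Euclidean | $a_i$ | $l$ | $(0,\infty)$ |
| spherical | $a_i$ | $\sin l$ | $(0,\pi)$ |
| hyperbolic | $b_i$ | $\tanh(l/2)$ | $(0,\infty)$ |

As in [L1], set
$$
x_i=\int_{\pi/2}^{t_i}\sin^\lambda s\,ds,\qquad y_i=\int_1^{l_i}\sigma(s)^{-\lambda-1}\,ds .
$$
These are smooth functions of $t_i\in(0,\pi)$ and of $l_i\in J$ respectively, with positive derivatives. A dot denotes the derivative along a smooth path of triangles.

**Lemma 1.** *We have $\sum_i\dot x_i\dot y_i\ge0$, with equality only if $\dot a_1=\dot a_2=\dot a_3=0$.*

*Proof.* Let $C_i=\cos l_i$ on the sphere and $C_i=\cosh l_i$ in the hyperbolic plane. The cosine law for angles is $C_i\sin a_j\sin a_k=\cos a_i+\cos a_j\cos a_k$. Writing $\cos a_i+\cos(a_j\pm a_k)$ as a product gives the half-side formulas
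$$
\frac{C_i-1}{2}=\frac{\sin\delta\,\sin b_i}{\sin a_j\sin a_k},\qquad
\frac{C_i+1}{2}=\frac{\sin b_j\sin b_k}{\sin a_j\sin a_k}. \tag{2}
$$

The positive number $\kappa=\sin t_i/\sigma(l_i)$ does not depend on $i$. In the Euclidean and spherical cases this is the sine law. In the hyperbolic case, (2) gives
$$
\tanh^2\frac{l_i}{2}=\frac{\sin\delta}{\sin b_1\sin b_2\sin b_3}\,\sin^2b_i .
$$
Therefore
$$
\sum_i\dot x_i\dot y_i=\kappa^\lambda Q,\qquad\text{where}\quad Q=\sum_i\frac{\dot t_i\,\dot l_i}{\sigma(l_i)} .
$$

Write $[\alpha]=\dot\alpha^2\cot\alpha$, so that $[\pi-\alpha]=[-\alpha]=-[\alpha]$. For positive functions $\alpha,\beta,\gamma$ with sum $\pi$, put
$$
q(\alpha,\beta,\gamma)=[\alpha]+[\beta]+[\gamma].
$$
Substituting $\dot\gamma=-\dot\alpha-\dot\beta$ gives
$$
\sin\alpha\sin\beta\sin\gamma\cdot q=X^2+2XY\cos\gamma+Y^2,\qquad X=\dot\alpha\sin\beta,\quad Y=\dot\beta\sin\alpha .
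$$
So $q\ge0$, with equality only if $\dot\alpha=\dot\beta=\dot\gamma=0$. We now write $Q$ as a sum of one, two or three such terms.

*Euclidean case.* Here $\dot l_i/l_i=\dot a_i\cot a_i-\dot\kappa/\kappa$ and $\sum_i\dot a_i=0$. Hence
$$
Q=q(a_1,a_2,a_3).
$$

*Spherical case.* The logarithmic derivative of $\tan^2(l_i/2)$, computed from (2), is
$$
\frac{2\dot l_i}{\sin l_i}=\dot\delta\cot\delta+\dot b_i\cot b_i-\dot b_j\cot b_j-\dot b_k\cot b_k .
$$
Multiply by $\dot a_i/2$ and sum. Since $\sum_i\dot a_i=-2\dot\delta$ and $\dot a_i-\dot a_j-\dot a_k=2\dot b_i$, we get
$$
Q=-[\delta]+\sum_i[b_i]=q(a_1,b_2,b_3)+q(\pi-a_1,\,b_1,\,-\delta).
$$

*Hyperbolic case.* The logarithmic derivative of $\sinh^2(l_i/2)$, computed from (2), is
$$
\frac{\dot l_i}{\tanh(l_i/2)}=\dot\delta\cot\delta+\dot b_i\cot b_i-\dot a_j\cot a_j-\dot a_k\cot a_k .
$$
Multiply by $\dot b_i$ and sum. Since $\sum_i\dot b_i=\dot\delta$ and $\dot b_j+\dot b_k=-\dot a_i$, we get
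$$
Q=[\delta]+\sum_i[b_i]+\sum_i[a_i]=q(a_1,b_2,b_3)+q(a_2,b_1,b_3)+q(a_3,\,\delta,\,\pi-b_3).
$$

Each triple above is positive, and has sum $\pi$ by (1) or by $b_i=a_i+\delta$. Thus $Q\ge0$. If $Q=0$, every entry of every triple has derivative zero, and so does each $a_i=b_i-\delta$. ∎

Lemma 1 is equivalent to the local convexity proved in [L1, §3], and the reduction to $Q$ is Luo's. The inequality $q\ge0$ is the concavity of the volume of an ideal tetrahedron, used in [R]. The three-term splitting corresponds to cutting Leibon's ideal prism [Le] into three tetrahedra.

## 3. Two triangles, and the proof of (c)–(e)

Let $M\subset\mathbb R^3$ be the open set of side lengths of triangles in the given geometry.

**Lemma 2.** *The map $(t_1,l_2,l_3):M\to(0,\pi)\times J\times J$ is a diffeomorphism.*

*Proof.* In each geometry, any two sides in $J$ and any included angle in $(0,\pi)$ determine exactly one triangle. By the cosine law, $(a_1,l_2,l_3)$ is therefore a diffeomorphism from $M$ onto $(0,\pi)\times J\times J$. This settles the Euclidean and spherical cases.

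In the hyperbolic case, fix $l_2,l_3$ and use $a_1\in(0,\pi)$ as the parameter. The cosine law gives $\dot l_1>0$, and Lemma 1 gives $\dot x_1\dot y_1>0$. Hence $\dot b_1>0$.

Since $a_1<b_1<\pi$, we have $b_1\to\pi$ as $a_1\to\pi$. The triangle has area $2\delta$ and lies in a circular sector of angle $a_1$ and radius $\max(l_2,l_3)$. So $b_1=a_1+\delta\to0$ as $a_1\to0$. Thus $(a_1,l_2,l_3)\mapsto(b_1,l_2,l_3)$ is a smooth bijection of the box with nonzero Jacobian. ∎

Given two triangles or two metrics, let $\Delta$ denote the value of a quantity for the second minus its value for the first.

**Proposition 3 (two-triangle inequality).** *Any two triangles in the same geometry satisfy*
$$
\sum_{i=1}^3\Delta x_i\,\Delta y_i\ge0,
$$
*with equality only if their corresponding angles are equal.*

*Proof.* By Lemma 2, the map $(x_1,y_2,y_3)$ is a diffeomorphism from $M$ onto a product of three open intervals. Join the two triangles by the straight segment in these coordinates, parametrized affinely by $\tau\in[0,1]$.

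Along this path $\dot x_1$, $\dot y_2$ and $\dot y_3$ are constant. So each product $\dot x_i\dot y_i$ has one constant factor, and
$$
\sum_i\Delta x_i\,\Delta y_i=\int_0^1\sum_i\dot x_i\dot y_i\,d\tau .
$$
By Lemma 1 the integral is nonnegative, and it vanishes only if the angles are constant along the path. ∎

**Proof of (c), (d) and (e).** For an edge $e$, let $z(e)$ be the sum of the numbers $x_i$ belonging to the two triangle sides glued along $e$. In the Euclidean and spherical cases $z=\phi_\lambda$. In the hyperbolic case $z=-\psi_\lambda$, because $(a_j+a_k-a_i)/2=\pi/2-b_i$.

The two sides have the same length, so they have the same value of $y_i$, which we call $y(e)$. For any two metrics it follows that
$$
\sum_{e\in E}\Delta z(e)\,\Delta y(e)=\sum_{\text{faces}}\ \sum_{i=1}^3\Delta x_i\,\Delta y_i . \tag{3}
$$
If the invariants agree, the left side is zero. By Proposition 3, each face then has the same angles in both metrics.

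In spherical and hyperbolic geometry the angles determine the sides. In Euclidean geometry corresponding faces are similar. The ratios of similarity agree across edges, so they are all equal because $S$ is connected. ∎

**Remarks.**

1. The paths chosen in two adjacent faces need not give their common edge the same length at intermediate times. This does no harm, since (3) involves only the endpoints. It is the reason no convexity of the space of metrics is needed.

2. The left side of (3) also vanishes if, at each edge, either the lengths or the invariants agree. The identity holds for bordered surfaces too, with one term in $z(e)$ at a boundary edge. This recovers the theorem of [BLX] that boundary lengths and interior edge invariants determine the metric.

3. Exchanging a variable with its conjugate is a familiar device, known as the partial Legendre transform or partial inverse [Sp]. Side–angle–side variables, with the angle held fixed, are used to build energies in [BS], [L1, Appendix B] and [GL]. For Euclidean triangles and $\lambda=-2$, Proposition 3 also follows from the classical Neuberg–Pedoe inequality.

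## 4. Circle packings: proof of (a) and (b)

We use the maximum principle, a standard tool for circle packings (see [T, St]). The only property of $k_\lambda$ needed is that its summand has positive derivative in $\theta$.

Let $\theta_i$ be the angle at the $i$-th vertex of a triangle whose vertices carry radii $r_1,r_2,r_3$. The Euclidean and hyperbolic half-angle formulas are, respectively,
$$
\sin^2\frac{\theta_i}2=\frac{r_jr_k}{(r_i+r_j)(r_i+r_k)},\qquad
\sin^2\frac{\theta_i}2=\frac{\sinh r_j\sinh r_k}{\sinh(r_i+r_j)\sinh(r_i+r_k)} .
$$
In the Euclidean case put $u=\log r$ and $c(u)=1$. In the hyperbolic case put $u=\log\tanh r$ and $c(u)=\cosh^2r=(1-e^{2u})^{-1}$, so that $c'>0$. Both formulas become
$$
\frac1{\sin^2(\theta_i/2)}=c(u_i)\,(1+e^{u_i-u_j})(1+e^{u_i-u_k}). \tag{4}
$$
Given two packings, let $w=\Delta u:V\to\mathbb R$.

(a) If the radii are not proportional, $w$ is not constant. By connectedness, some vertex $v$ at which $w$ is maximal has a neighbour where $w$ is smaller. By (4), no angle at $v$ increases and at least one strictly decreases. So $\Delta k_\lambda(v)<0$.

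(b) If the packings differ, we may exchange them if necessary so that $\max w>0$. Let $v$ attain this maximum. By (4), every angle at $v$ strictly decreases. So $\Delta k_\lambda(v)<0$. ∎

## 5. The maps are embeddings

Both arguments remain valid with derivatives in place of differences. In (3), use Lemma 1 in place of Proposition 3. In Section 4, take $w=\dot u$ and use the logarithmic derivative of (4). Thus all five maps are injective immersions. In (b), (d) and (e), the source and target have equal dimension, so the map is a diffeomorphism onto an open set.

In (a) and (c), call the map $F$ and its target $\mathbb R^n$. Let $p:\mathbb R^n\to\mathbb R^n/\mathbb R(1,\dots,1)$ be the projection. We claim that $p\circ F$ is still an injective immersion.

* In (a), for nonconstant $w$ we found a vertex with $\Delta k_\lambda<0$. Exchanging the packings gives a vertex with $\Delta k_\lambda>0$. So $\Delta k_\lambda$ is not a constant vector.
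* In (c), normalize the scale by $\sum_e y(e)=0$. Each ray of metrics meets this hypersurface exactly once, and transversally, because $y$ has positive derivative in $l$ and vanishes at $l=1$. For normalized metrics, the left side of (3) vanishes whenever $\Delta z$ is a constant vector, and then the metrics coincide.

The same reasoning applies to derivatives, which proves the claim. Since the dimensions now agree, $p\circ F$ is a diffeomorphism onto an open set. Hence $(p\circ F)^{-1}\circ p$ is a smooth left inverse of $F$ near its image, and $F$ is an embedding. This completes the proof of Theorem A. ∎

## 6. Surfaces with geodesic boundary

Now let $S$ be a compact connected surface with an ideal triangulation. That is, $S$ is glued from hexagons by pairing three alternate sides of each. We call these simply *sides*, and their images form the edge set $E$. The other three sides of each hexagon are called *arcs*, and they make up $\partial S$.

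A right-angled hyperbolic hexagon exists, and is unique, for any three positive side lengths. Edge lengths identify the Teichmüller space of hyperbolic metrics on $S$ with geodesic boundary with $\mathbb R_{>0}^E$. These facts are classical; see [B].

In a hexagon with sides $l_i$ and opposite arcs $a_i$, put
$$
\rho_i=\tfrac12(a_j+a_k-a_i),\qquad x_i=\int_0^{\rho_i}\cosh^\lambda s\,ds,\qquad y_i=\int_1^{l_i}\tanh^{\lambda+1}(s/2)\,ds .
$$
The invariant $\psi_\lambda(e)$ is the sum of the two numbers $x_i$ at $e$.

An *edge cycle* is a closed path through the hexagons that leaves each hexagon by a different side from the one by which it entered. Let $P$ be the set of $z\in\mathbb R^E$ such that $\sum_m z(e_m)>0$ for every edge cycle, where the $e_m$ are the edges crossed, with multiplicity.

A cycle that crosses an edge twice in the same direction splits into two shorter cycles. So finitely many of the inequalities suffice, and $P$ is an open convex polytope (unbounded) that does not depend on $\lambda$.

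**Theorem B ([L1, Theorems 1.3, 7.1 and 7.2]).** *For every $\lambda$, the map $\psi_\lambda:\mathbb R_{>0}^E\to\mathbb R^E$ is a diffeomorphism onto an open set. If $\lambda\ge0$, its image is $P$.*

*Proof.* Put $\rho=\rho_1+\rho_2+\rho_3$. The hexagon cosine law
$$
\cosh l_i\sinh a_j\sinh a_k=\cosh a_i+\cosh a_j\cosh a_k
$$
gives
$$
\cosh^2\frac{l_i}2=\frac{\cosh\rho\,\cosh\rho_i}{\sinh a_j\sinh a_k},\qquad
\sinh^2\frac{l_i}2=\frac{\cosh\rho_j\cosh\rho_k}{\sinh a_j\sinh a_k}. \tag{5}
$$
Hence $\kappa=\cosh\rho_i\tanh(l_i/2)$ does not depend on $i$.

Take the logarithmic derivative of the first formula in (5), multiply by $\dot\rho_i$ and sum. Since $a_i=\rho_j+\rho_k$, we get
$$
\begin{aligned}
\kappa^{-\lambda}\sum_i\dot x_i\dot y_i
&=\dot\rho^2\tanh\rho+\sum_i\dot\rho_i^2\tanh\rho_i-\sum_i\dot a_i^2\coth a_i\\
&\le\dot\rho^2+\sum_i\dot\rho_i^2-\sum_i\dot a_i^2=0 .
\end{aligned}
$$
The inequality is strict unless all $\dot a_i$, and hence all $\dot l_i$, vanish.

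Here $(y_1,y_2,y_3)$ already ranges over a box. Integrating along a segment gives $\sum_i\Delta x_i\Delta y_i<0$ for distinct hexagons. Identity (3) and its infinitesimal version show that $\psi_\lambda$ is an injective immersion. This proves the first assertion.

A passage through a hexagon between sides $j$ and $k$ runs along the arc $a_i$. For any edge cycle,
$$
\sum_m\psi_\lambda(e_m)=\sum_{\text{passages}}(x_j+x_k). \tag{6}
$$
The function $\rho_i\mapsto x_i$ is odd and strictly increasing. So $x_j+x_k$ has the sign of $\rho_j+\rho_k=a_i>0$, and the image lies in $P$. Since $P$ is connected, it remains to show that the image is closed in $P$ when $\lambda\ge0$.

Take a sequence of metrics with $\psi_\lambda\to z\in P$. The positive numbers $x_j+x_k$, three for each hexagon, have total $2\sum_e\psi_\lambda(e)$. They are therefore bounded, and so is each
$$
2x_i=(x_i+x_j)+(x_i+x_k)-(x_j+x_k).
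$$
Since $\lambda\ge0$, we have $|\rho_i|\le|x_i|$. Pass to a subsequence on which all the $\rho_i$ converge. By the second formula in (5), each side length converges in $(0,\infty]$. Its limit is $\infty$ exactly when one of the two adjacent arcs in its hexagon tends to $0$.

Suppose some edge length tends to $\infty$. Enter a hexagon through that edge, follow an adjacent arc whose length tends to $0$, and leave through the side at the other end of the arc. The length of that side also tends to $\infty$, so we can repeat the step in the next hexagon.

Eventually an edge is crossed twice in the same direction, which gives an edge cycle all of whose arcs tend to $0$. Every term on the right of (6) then tends to $0$, contradicting $z\in P$. So the metrics converge in $\mathbb R_{>0}^E$, and $z$ lies in the image. ∎

The open-and-closed argument and the final cycle follow [L1, §7]. The bound on the $x_i$ by a single sum replaces the propagation argument of Claim 7.6 there.

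## References

[B] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[BLX] T. Ba, S. Li and Y. Xu, *Rigidity of bordered polyhedral surfaces*, arXiv:2205.03606.

[BPS] A. Bobenko, U. Pinkall and B. Springborn, *Discrete conformal maps and ideal hyperbolic polyhedra*, Geom. Topol. 19 (2015), 2155–2215.

[BS] A. Bobenko and B. Springborn, *Variational principles for circle patterns and Koebe's theorem*, Trans. Amer. Math. Soc. 356 (2004), 659–689.

[CV] Y. Colin de Verdière, *Un principe variationnel pour les empilements de cercles*, Invent. Math. 104 (1991), 655–669.

[GL] R. Guo and F. Luo, *Rigidity of polyhedral surfaces, II*, arXiv:0711.0766.

[Le] G. Leibon, *Characterizing the Delaunay decompositions of compact hyperbolic surfaces*, Geom. Topol. 6 (2002), 361–391.

[L0] F. Luo, *A characterization of spherical polyhedral surfaces*, J. Differential Geom. 74 (2006), 407–424.

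[L1] F. Luo, *Rigidity of polyhedral surfaces*, arXiv:math/0612714 (December 2006). Theorem numbers refer to this version.

[L3] F. Luo, *Rigidity of polyhedral surfaces, III*, Geom. Topol. 15 (2011), 2299–2319.

[R] I. Rivin, *Euclidean structures on simplicial surfaces and hyperbolic volume*, Ann. of Math. 139 (1994), 553–580.

[Sp] J. E. Spingarn, *Partial inverse of a monotone operator*, Appl. Math. Optim. 10 (1983), 247–265.

[St] K. Stephenson, *Introduction to Circle Packing*, Cambridge University Press, 2005.

[T] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, Chapter 13.
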